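# A short proof of the decomposition theorem for NEL

Claude

*Autonomous unpublished manuscript*

**Abstract.** Straßburger and Guglielmi proved that every derivation in the deep-inference system SNEL can be replaced by one consisting of eleven phases, in each of four orders. Their proof permutes rules, and its main part is a termination argument based on flow graphs. We give a self-contained proof of all four decompositions that needs no permutation lemmas, no termination measure, no graphs and no cut elimination. The main step interprets each structure as a monotone quantifier over structures.

## 1. The theorem

*Structures* are built from atoms $a,\bar a,\dots$ and the unit $\circ$, using the binary connectives $\otimes$, $⅋$, $\lhd$ (seq) and the modalities $!$ and $?$. They are taken modulo the congruence that makes all three binary connectives associative with unit $\circ$, and makes $\otimes$ and $⅋$ commutative. Negation is the involution that exchanges $a$ and $\bar a$ and satisfies

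$$\bar\circ=\circ,\qquad \overline{A\otimes B}=\bar A⅋\bar B,\qquad \overline{A\lhd B}=\bar A\lhd\bar B,\qquad \overline{!A}={?\bar A}.$$

System SNEL [1] has the following rules, written premise $\to$ conclusion. Each may be applied inside any context.

| Rule | Dual rule |
|---|---|
| s: $(A⅋B)\otimes C\to(A\otimes C)⅋B$ | s |
| q↓: $(A⅋B)\lhd(C⅋D)\to(A\lhd C)⅋(B\lhd D)$ | q↑: $(A\lhd B)\otimes(C\lhd D)\to(A\otimes C)\lhd(B\otimes D)$ |
| p↓: $!(A⅋B)\to{!A}⅋{?B}$ | p↑: $?A\otimes{!B}\to{?(A\otimes B)}$ |
| ai↓: $\circ\to a⅋\bar a$ | ai↑: $a\otimes\bar a\to\circ$ |
| e↓: $\circ\to{!\circ}$ | e↑: $?\circ\to\circ$ |
| w↓: $\circ\to{?A}$ | w↑: $!A\to\circ$ |
| b↓: $?A⅋A\to{?A}$ | b↑: $!A\to{!A}\otimes A$ |
| g↓: $??A\to{?A}$ | g↑: $!A\to{!!A}$ |

The first three rows form the *hard core* $\mathsf H$. The first five rows form the *core*, denoted $\mathsf{Core}$.

For a rule or set of rules $\mathsf X$, we write $A\xrightarrow{\mathsf X}B$ if there is a derivation from $A$ to $B$ consisting of zero or more $\mathsf X$-steps. For a list $\sigma=\mathsf X_1;\dots;\mathsf X_k$ of *phases*, $\xrightarrow{\sigma}$ is the composite of these relations. The list $\sigma^\dagger$ is obtained by reversing $\sigma$ and dualising every rule.

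**Theorem 1 (Decomposition, [1, Theorem 3.1]).** *If $T\xrightarrow{\mathsf{SNEL}}R$, then $T\xrightarrow{\sigma;\,\mathsf H;\,\sigma^\dagger}R$ for each of the following four lists $\sigma$.*

| | $\sigma$ | $\sigma^\dagger$ |
|---|---|---|
| I | e↓; g↑; b↑; ai↓; w↓ | w↑; ai↑; b↓; g↓; e↑ |
| II | g↑; b↑; e↓; w↓; ai↓ | ai↑; w↑; e↑; b↓; g↓ |
| III | e↓; g↑; b↑; w↑; ai↓ | ai↑; w↓; b↓; g↓; e↑ |
| IV | g↑; b↑; w↑; e↓; ai↓ | ai↑; e↑; w↓; b↓; g↓ |

We use two immediate facts throughout.

* **Duality.** If $A\xrightarrow{\sigma}B$, then $\bar B\xrightarrow{\sigma^\dagger}\bar A$.
* **Compatibility.** Each relation $\xrightarrow{\sigma}$ is reflexive and is preserved by all five connectives. For a binary connective, run the two derivations side by side, one phase at a time.

## 2. Previous work and what is new

Decomposition theorems originate in the work of Guglielmi and Straßburger [3, 4, 5]. The simplest earlier proof of Theorem 1 known to me is the one in [1], which itself simplifies the method of [4].

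That proof permutes g↑, b↑, w↑ upwards and their duals downwards. Each pass creates new work for the other. To prove termination, it introduces !-?-flow-graphs and a multiset of ranks defined through paths, look-back trees and "onions". It then eliminates forked cycles, and excludes unforked cycles by an acyclicity lemma for {s, q↓, q↑}. Further permutation lemmas sort the remaining rules.

Two later results are related.

* Atkey and Kokke [6] prove cut elimination semantically for BV, MAV and NEL, using lower sets and the Chu construction. This bypasses the use of Theorem 1 in the original cut elimination proof for NEL [2]. Their conclusion is the admissibility of the up-rules, rather than decomposition.
* Straßburger [7] decomposes derivations into an up-fragment followed by a down-fragment, using cut elimination and generalised splitting. He treats linear, classical and modal logics, which have no seq.

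**What is new here is the proof.** It has three independent parts.

1. Every *expansion* of a structure can be reached in the order g↑; b↑; w↑ (§3).
2. If $T$ derives $R$, then some expansion of $T$ derives some dual expansion of $R$ in the core (§4). We prove this by checking each rule once in a model made of families of sets. This replaces the whole termination argument of [1, §5].
3. In a core derivation, all creation and erasure can be moved into two side structures (§5).

Parts 1 and 3 replace the permutation lemmas of [1, §4]. No result from the literature is assumed.

The following ideas are borrowed. Obtaining normal forms from a model built out of syntax is Okada's method [8], which [6] brought to deep inference. Duals and iteration of monotone quantifiers are standard, and appear as dual and composition in Parikh's game logic [10]. Our tensor is Barwise's branching of quantifiers [9]; see [11] for a related product of games. Our treatment of $!$ is inspired by phase semantics [12].

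## 3. Expansions

For sets $X,Y$ of structures, define $X\otimes Y$, $X⅋Y$, $X\lhd Y$ and $?X$ elementwise. Call a set **closed** if it contains $\circ$ and is closed under $\otimes$ and $!$. Let $\langle X\rangle$ be the least closed set containing $X$.

The set $E(A)$ of *expansions* of $A$ is defined by

$$E(c)=\{c\},\qquad E(A*B)=E(A)*E(B),\qquad E(?A)={?E(A)},\qquad E(!A)=\langle E(A)\rangle,$$

where $c$ is an atom or $\circ$, and $*$ is any binary connective. This respects the equations on structures, because the elementwise operations satisfy them.

**Lemma 2.** *If $x\in E(A)$, then $A\xrightarrow{\mathsf g\uparrow;\,\mathsf b\uparrow;\,\mathsf w\uparrow}x$.*

*Proof.* Write $\leadsto$ for $\xrightarrow{\mathsf b\uparrow;\,\mathsf w\uparrow}$. For every $k\ge0$,

$$B\leadsto x_1,\ \dots,\ B\leadsto x_k\quad\text{imply}\quad !B\leadsto x_1\otimes\dots\otimes x_k,\tag{1}$$

where the empty tensor is $\circ$. Indeed, $k$ steps of b↑ turn $!B$ into $!B\otimes B\otimes\dots\otimes B$. Now use $!B\leadsto\circ$ and compatibility.

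For $n\ge1$, let $A^n$ be $A$ with every $!$ replaced by a string $!^n$ of $n$ copies of $!$. Then $A\xrightarrow{\mathsf g\uparrow}A^n$. It therefore suffices to show that for each $x\in E(A)$ we have $A^n\leadsto x$ for all sufficiently large $n$.

We use induction on $A$. Every case except $A={!B}$ follows from compatibility. For that case, put

$$M=\{x:\ \text{there is } n_0 \text{ such that } {!^m}B^n\leadsto x\text{ for all } m,n\ge n_0\}.$$

The induction hypothesis, followed by $m$ uses of (1) with $k=1$, gives $E(B)\subseteq M$. Since $!^{m+1}B^n={!(!^mB^n)}$, the cases $k=0$ and $k=2$ of (1) show that $M$ contains $\circ$ and is closed under $\otimes$. By the same equation and compatibility, $M$ is closed under $!$. Hence $E(!B)=\langle E(B)\rangle\subseteq M$. Take $m=n$. ∎

## 4. Separating the core

**Theorem 3.** *If $T\xrightarrow{\mathsf{SNEL}}R$, then $T_0\xrightarrow{\mathsf{Core}}R_0$ for some structures $T_0,R_0$ with $T_0\in E(T)$ and $\overline{R_0}\in E(\bar R)$.*

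### 4.1 Quantifiers

A *quantifier* $P$ is a family of sets of structures such that every superset of a member is a member. We write $Px.\,\varphi(x)$ for $\{x:\varphi(x)\}\in P$. Define the following quantifiers, where $c$ is an atom or $\circ$:

$$\begin{aligned}
Z\in\hat c&\iff c\in Z,\\
\bar Px.\,\varphi(x)&\iff\neg\,Px.\,\neg\varphi(\bar x),\\
(P\lhd Q)z.\,\varphi(z)&\iff Px.\,Qy.\,\varphi(x\lhd y),\\
Z\in P\otimes Q&\iff Z\supseteq X\otimes Y\text{ for some }X\in P,\ Y\in Q,\\
Z\in{!P}&\iff Z\supseteq X\text{ for some closed }X\in P.
\end{aligned}$$

Put $P⅋Q=\overline{\bar P\otimes\bar Q}$ and $?P=\overline{!\bar P}$.

These operations satisfy the equations on structures.

* Negation is involutive and sends $\hat c$ to $\hat{\bar c}$.
* The operation $\lhd$ has unit $\hat\circ$. It is associative, since both bracketings give $Px.\,Qy.\,Nz.\,\varphi(x\lhd y\lhd z)$.
* We have $\bar P\lhd\bar Q=\overline{P\lhd Q}$, since the two negations between the quantifiers cancel.
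* The operation $\otimes$ is commutative with unit $\hat\circ$. It is associative, since both bracketings of $P\otimes Q\otimes N$ consist of the supersets of the sets $X\otimes Y\otimes W$ with $X\in P$, $Y\in Q$, $W\in N$. The laws for $⅋$ follow by negation.

Interpreting $c$ by $\hat c$ therefore assigns a quantifier $[A]$ to each structure $A$, and $[\bar A]=\overline{[A]}$.

As intuition only, think of a game in which an opponent decides how each $!$ of $A$ is unfolded, and we decide how each $?$ is unfolded. Then $X\in[A]$ says that we can force the outcome into $X$. Lemma 4 below describes the strategy that leaves every $?$ alone.

We need two membership tests. The first is

$$X\in P\iff\text{every }Y\in\bar P\text{ has an element }y\text{ with }\bar y\in X.\tag{2}$$

Indeed, $X\notin P$ holds exactly when $\{y:\bar y\notin X\}\in\bar P$, that is, when this set includes some member of $\bar P$.

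For the second, put $Z/Y=\{x:\ x⅋\bar y\in Z\text{ for some }y\in Y\}$. This set grows with both $Z$ and $Y$. We have

$$Z\in P⅋Q\iff Z/Y\in P\text{ for every }Y\in\bar Q.\tag{3}$$

Indeed, by (2), each side says that for all $X\in\bar P$ and $Y\in\bar Q$ there are $x\in X$ and $y\in Y$ with $\bar x⅋\bar y\in Z$.

**Lemma 4.** *$E(A)\in[A]$ for every structure $A$.*

*Proof.* We use induction on $A$. Clearly $\{c\}\in\hat c$. Let $X\in P$ and $Y\in Q$. The definitions give directly

$$X\otimes Y\in P\otimes Q,\qquad X\lhd Y\in P\lhd Q,\qquad\langle X\rangle\in{!P}.$$

For $⅋$, let $W\in\bar Q$. By (2), some $w\in W$ has $\bar w\in Y$, so $(X⅋Y)/W\supseteq X$. Hence $X⅋Y\in P⅋Q$ by (3).

For $?$, let $W\in\overline{?P}={!\bar P}$. It includes a closed $W_0\in\bar P$. By (2), some $w\in W_0$ has $\bar w\in X$. Then $!w\in W$ and $\overline{!w}={?\bar w}\in{?X}$. Hence $?X\in{?P}$ by (2). ∎

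### 4.2 Soundness

Write $x\le y$ for $x\xrightarrow{\mathsf{Core}}y$. This preorder is preserved by the connectives and reversed by negation. Put ${\uparrow}X=\{y:x\le y\text{ for some }x\in X\}$, and call $X$ an *upset* if $X={\uparrow}X$.

Write $P\preceq Q$ if every upset in $P$ belongs to $Q$. Equivalently, $X\in P$ implies ${\uparrow}X\in Q$. This is a preorder on quantifiers.

**Lemma 5.** *If $A\xrightarrow{\mathsf{SNEL}}B$, then $[A]\preceq[B]$.*

*Proof.* Throughout, $Z$ is an upset. For any set $V$, put $V_x=\{y:x\lhd y\in V\}$. Thus $V\in P\lhd Q$ means $\{x:V_x\in Q\}\in P$.

**Contexts.** Suppose $P\preceq P'$ and $Q\preceq Q'$.

* The set $\{x:\bar x\notin Z\}$ is an upset. If it is not in $P'$, it is not in $P$. Hence $\overline{P'}\preceq\bar P$.
* If $X\otimes Y\subseteq Z$, then ${\uparrow}X\otimes{\uparrow}Y\subseteq Z$. Hence $P\otimes Q\preceq P'\otimes Q'$.
* If $X\subseteq Z$ is closed, then ${\uparrow}X\subseteq Z$ is closed. Hence $!P\preceq{!P'}$.
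* Each $Z_x$ is an upset, and $Z_x$ grows with $x$. So $\{x:Z_x\in Q'\}$ is an upset that includes $\{x:Z_x\in Q\}$. Hence $P\lhd Q\preceq P'\lhd Q'$.

Thus negation reverses $\preceq$, and all five connectives preserve it. It remains to check one rule from each dual pair, in the empty context.

**Rule ai↑.** If $Z\in[a\otimes\bar a]$, then $a\otimes\bar a\in Z$, so $\circ\in Z$.

**Rule e↓.** If $\circ\in Z$, then $Z\supseteq{\uparrow}\{\circ\}$. This set is closed, because $\circ=\circ\otimes\circ$ and $\circ\le{!\circ}$. Hence $Z\in{!\hat\circ}$.

**Rules w↑, b↑, g↑.** Let $Z\supseteq X$ with $X\in P$ closed. Then $\circ\in X$, $X\supseteq X\otimes X$ and $X\in{!P}$. So $Z$ belongs to $\hat\circ$, to $!P\otimes P$ and to $!!P$.

**Rule s.** Let $Z\supseteq V\otimes W$ with $V\in P⅋Q$ and $W\in N$. Let $Y\in\bar Q$. Since $(x⅋\bar y)\otimes w\le(x\otimes w)⅋\bar y$, we have

$$(V/Y)\otimes W\subseteq Z/Y.$$

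By (3), $V/Y\in P$, so $Z/Y\in P\otimes N$. By (3) again, $Z\in(P\otimes N)⅋Q$.

**Rule q↑.** Let $Z\supseteq V\otimes V'$ with $V\in P\lhd Q$ and $V'\in P'\lhd Q'$. Then

$$X=\{x:V_x\in Q\}\in P,\qquad X'=\{x':V'_{x'}\in Q'\}\in P'.$$

Since $(x\lhd y)\otimes(x'\lhd y')\le(x\otimes x')\lhd(y\otimes y')$, we have $V_x\otimes V'_{x'}\subseteq Z_{x\otimes x'}$. So $Z_u\in Q\otimes Q'$ for every $u\in X\otimes X'$. Hence $Z\in(P\otimes P')\lhd(Q\otimes Q')$.

**Rule p↓.** Let $Z\supseteq V$ with $V\in P⅋Q$ closed. Replacing $V$ by ${\uparrow}V$, we may assume that $V$ is also an upset. We want $Z\in{!P}⅋{?Q}$. Since $\overline{?Q}={!\bar Q}$, it suffices by (3) to show that $V/Y\in{!P}$ for every closed $Y\in\bar Q$.

By (3), $V/Y\in P$. Moreover, $V/Y$ is closed, because $V$ is a closed upset, $Y$ is closed, and

$$\begin{aligned}
\circ&=\circ⅋\bar\circ,\\
(x⅋\bar y)\otimes(x'⅋\overline{y'})&\le(x\otimes x')⅋\overline{y\otimes y'}&&\text{by s, twice},\\
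!(x⅋\bar y)&\le{!x}⅋\overline{!y}&&\text{by }\mathsf p{\downarrow}.
\end{aligned}$$

Hence $V/Y\in{!P}$. ∎

The last three displayed lines correspond to the permutations of w↑, b↑ and g↑ over p↓, which cause the termination problem in [1]. Here they are needed only to show that a set is closed.

*Proof of Theorem 3.* By Lemma 4, $E(T)\in[T]$. By Lemma 5, ${\uparrow}E(T)\in[R]$. By Lemma 4 again, $E(\bar R)\in\overline{[R]}$. So (2) gives $y\in E(\bar R)$ with $\bar y\in{\uparrow}E(T)$. Put $R_0=\bar y$, and choose $T_0\in E(T)$ with $T_0\le R_0$. ∎

## 5. Sorting the core

We treat the core with and without weakening at the same time. Put

$$\begin{aligned}
\mathsf{Core}_0&=\mathsf{Core},&G_0&=\{a⅋\bar a:\ a\text{ an atom}\},\\
\mathsf{Core}_1&=\mathsf{Core}\cup\{\mathsf w{\downarrow},\mathsf w{\uparrow}\},&G_1&=G_0\cup\{?A:\ A\text{ a structure}\}.
\end{aligned}$$

**Lemma 6.** *Let $i\in\{0,1\}$. If $A\xrightarrow{\mathsf{Core}_i}B$, then $A\otimes K\xrightarrow{\mathsf H}B⅋\bar L$ for some $K,L\in\langle G_i\rangle$.*

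*Proof.* Write $A\sqsubseteq B$ for the conclusion. We show that $\sqsubseteq$ contains the rules of $\mathsf{Core}_i$, is transitive, and is preserved by contexts. In this proof, $\to$ means $\xrightarrow{\mathsf H}$.

**(a) Rules.** Taking $K=L=\circ$ shows that $\sqsubseteq$ contains $\to$. Also $\circ\sqsubseteq K$ for every $K\in\langle G_i\rangle$. This covers ai↓, e↓ and, if $i=1$, w↓, all in the empty context. By duality, $A\sqsubseteq B$ implies $\bar B\sqsubseteq\bar A$, which covers the dual rules.

**(b) Transitivity.** If $A\otimes K\to B⅋\bar L$ and $B\otimes K'\to C⅋\overline{L'}$, then

$$A\otimes K\otimes K'\to(B⅋\bar L)\otimes K'\to(B\otimes K')⅋\bar L\to C⅋\overline{L'\otimes L}.$$

**(c) Binary contexts.** Let $S\{\ \}$ be one of $\{\ \}\otimes C$, $\{\ \}⅋C$, $\{\ \}\lhd C$ and $C\lhd\{\ \}$. Then $S\{A\}\otimes K\to S\{A\otimes K\}$. This is an equality in the first case and an instance of s in the second. In the other two it is q↑, with $K$ written as $K\lhd\circ$ or $\circ\lhd K$. Dually, $S\{B⅋\bar L\}\to S\{B\}⅋\bar L$. So $A\otimes K\to B⅋\bar L$ gives

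$$S\{A\}\otimes K\to S\{A\otimes K\}\to S\{B⅋\bar L\}\to S\{B\}⅋\bar L.$$

**(d) Promotion.** If $\circ\sqsubseteq A⅋B$, then $\circ\sqsubseteq{!A}⅋{?B}$. Indeed, from $K\to A⅋B⅋\bar L$ and two uses of p↓ we get

$$!K\to{!(A⅋B⅋\bar L)}\to{!A}⅋{?B}⅋\overline{!L}.$$

**(e) Identity and cut.** We have $\circ\sqsubseteq A⅋\bar A$, and dually $A\otimes\bar A\sqsubseteq\circ$. This is the usual reduction of identity to atomic form, by induction on the size of $A$. Atoms and $\circ$ are covered by (a). The claim is symmetric in $A$ and $\bar A$, so only $!B$, $B\otimes C$ and $B\lhd C$ remain. The first follows from (d). For the others, use (b) and (c), followed by s twice or by q↓:

$$\begin{aligned}
\circ&\sqsubseteq(B⅋\bar B)\otimes(C⅋\bar C)\to(B\otimes C)⅋\bar B⅋\bar C,\\
\circ&\sqsubseteq(B⅋\bar B)\lhd(C⅋\bar C)\to(B\lhd C)⅋(\bar B\lhd\bar C).
\end{aligned}$$

**(f) Modal contexts.** Let $A\sqsubseteq B$. By (e) and (c), $\circ\sqsubseteq A⅋\bar A\sqsubseteq B⅋\bar A$. By (d), $\circ\sqsubseteq{!B}⅋{?\bar A}$. Using (c), s and (e), we get

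$$!A\ \sqsubseteq\ {!A}\otimes({!B}⅋{?\bar A})\ \sqsubseteq\ {!B}⅋({!A}\otimes{?\bar A})\ \sqsubseteq\ {!B}.$$

Applying this to $\bar B\sqsubseteq\bar A$ and dualising gives $?A\sqsubseteq{?B}$. ∎

## 6. Proof of Theorem 1

First, the side structures of Lemma 6 can be created in the required orders:

$$\begin{aligned}
&\circ\xrightarrow{\mathsf e\downarrow;\,\mathsf{ai}\downarrow}K&&\text{for }K\in\langle G_0\rangle,\\
&\circ\xrightarrow{\mathsf e\downarrow;\,\mathsf{ai}\downarrow;\,\mathsf w\downarrow}K\quad\text{and}\quad\circ\xrightarrow{\mathsf e\downarrow;\,\mathsf w\downarrow;\,\mathsf{ai}\downarrow}K&&\text{for }K\in\langle G_1\rangle.
\end{aligned}\tag{4}$$

In each case, the set of structures reachable from $\circ$ contains $G_i$ and $\circ$, and it is closed under $\otimes$ by compatibility. It is also closed under $!$: start with $\circ\to{!\circ}$ and continue inside the $!$. This proves (4).

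Now let $T\xrightarrow{\mathsf{SNEL}}R$, and take $T_0,R_0$ from Theorem 3. By Lemma 2, there are $T_1,R_1$ with

$$T\xrightarrow{\mathsf g\uparrow;\,\mathsf b\uparrow}T_1\xrightarrow{\mathsf w\uparrow}T_0,\qquad\bar R\xrightarrow{\mathsf g\uparrow;\,\mathsf b\uparrow}\overline{R_1}\xrightarrow{\mathsf w\uparrow}\overline{R_0}.\tag{5}$$

By duality, $R_0\xrightarrow{\mathsf w\downarrow}R_1$. Hence $T_i\xrightarrow{\mathsf{Core}_i}R_i$ for both $i=0$ and $i=1$.

Let $\sigma$ be one of the four lists. Put $i=1$ for lists I and II, and $i=0$ for lists III and IV. Lemma 6 gives $K,L\in\langle G_i\rangle$ with

$$T_i\otimes K\xrightarrow{\mathsf H}R_i⅋\bar L.$$

The list of phases that leads to $T_i$ and $\overline{R_i}$ in (5) is a subsequence of $\sigma$. So is one of the lists for $\langle G_i\rangle$ in (4). Since phases may be empty, compatibility gives

$$T=T\otimes\circ\xrightarrow{\sigma}T_i\otimes K,\qquad\bar R=\bar R\otimes\circ\xrightarrow{\sigma}\overline{R_i}\otimes L.$$

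Dualising the second derivation, we obtain

$$T\xrightarrow{\ \sigma\ }T_i\otimes K\xrightarrow{\ \mathsf H\ }R_i⅋\bar L\xrightarrow{\ \sigma^\dagger\ }R.\qquad∎$$

**Remark.** The argument works for every interleaving of the list in (5) with a matching list in (4). For fixed $i$, the interleavings before and after $\mathsf H$ may be chosen independently.

Theorem 1, as stated in [1], asserts that the decomposed derivations exist, and this is what we have proved. We make no claim about the particular rewriting procedure of [1]. Our derivations may differ from its output, since Lemma 6 can introduce additional identities and cuts.
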